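\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\M{\mathcal{M}}
\def\bj{\mathbf{j}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A sharp $p$-adic Second Main Theorem]{A sharp $p$-adic Second Main Theorem for differentially nondegenerate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a simple normal crossings divisor on a nonsingular projective variety $X$ over a non-archimedean field of any characteristic. We prove the Second Main Theorem predicted by Griffiths and Vojta,
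\begin{equation*}
T_f(r,K_X+D)\leq N_f^{(1)}(r,D)+\epsilon T_f(r,A)+O(1),
\end{equation*}
for all analytic curves $f$ other than the solutions of one algebraic differential equation. For hypersurfaces of degree $d$ in $\mathbb{P}^n$ and differentially nondegenerate $f$, this gives the defect relation $\sum\delta_f(D_i)\leq (n+1)/d$, which is sharp in characteristic zero for all $n\geq 2$ and $d\geq 3$. The differential equation cannot be dispensed with in positive characteristic. In residue characteristic zero we dispense with it for surfaces defined over a trivially valued subfield.
\end{abstract}

\maketitle

\section{Introduction}

The central problem of higher-dimensional Nevanlinna theory is to show that the canonical class controls how closely an analytic curve can approach a divisor. For hypersurfaces $D_1,\ldots,D_q$ of degree $d$ in complex projective $n$-space, with normal crossings, Griffiths \cite{Gr} conjectured that the defects of an algebraically nondegenerate holomorphic curve add up to at most $(n+1)/d$. In the general form given to it by Vojta \cite{Vo}, the conjecture bounds the characteristic function of $K_X+D$ by the number of points at which the curve meets $D$, counted without multiplicity.

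The same problem arises over an algebraically closed field $K$ complete with respect to a nontrivial non-archimedean absolute value, such as $\mathbb{C}_p$. Building on work of Ru \cite{Ru} and An \cite{An}, Levin proved the following (the notation is explained in Section~\ref{snot}).

\begin{theorem}[Levin \cite{Le}]
\label{tLevin}
Let $X\subset\P^N$ be a projective variety over $K$ of dimension $n\geq 1$, and let $D_1,\ldots,D_q$ be hypersurfaces meeting each other and $X$ transversally. If $f:K\to X$ is nonconstant and analytic, with image in no $D_i$, then for $r\geq 1$,
\begin{equation*}
\sum_{i=1}^q\frac{m_f(r,D_i)}{\deg D_i}\leq\left(n-1+\max_i\frac{1}{\deg D_i}\right)T_f(r)+O(1).
\end{equation*}
\end{theorem}

Huynh \cite{Hu} later treated configurations that include hyperplanes. These results are deduced from the First Main Theorem, and the canonical class plays no part in them. The resulting bounds on the defects do not tend to zero as the degrees grow, and for a single hypersurface in $\P^n$, $n\geq2$, they say nothing.

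We prove the inequality of Griffiths and Vojta itself, for every pair $(X,D)$, with an exceptional set defined by a differential equation.

\begin{theorem}
\label{tmain}
Let $X$ be a nonsingular projective variety over $K$, let $D$ be a simple normal crossings divisor and $A$ an ample divisor on $X$, and let $\epsilon>0$. There is a nonzero jet differential $P$, depending only on these data, such that every analytic map $f:K\to X$ with $P(f)\not\equiv 0$ satisfies
\begin{equation}
\label{emain}
T_f(r,K_X+D)\leq N_f^{(1)}(r,D)+\epsilon T_f(r,A)+O(1)
\end{equation}
for all $r\geq 1$.
\end{theorem}

The characteristic of $K$ is arbitrary, and $O(1)$ is always independent of $r$. We call $f$ \emph{differentially nondegenerate} if it satisfies no nontrivial algebraic differential equation. For $f=(1:g_1:\cdots:g_n)$ in characteristic zero, this means that the $g_i$ and all their derivatives are algebraically independent over $K$. Such maps satisfy \eqref{emain} for every $\epsilon$. In terms of the defect
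\begin{equation*}
\delta_f(D)=\liminf_{r\to\infty}\frac{m_f(r,D)}{(\deg D)T_f(r)},
\end{equation*}
we therefore obtain Griffiths' relation.

\begin{corollary}
\label{cdef}
Let $D_1,\ldots,D_q$ be nonsingular hypersurfaces in $\P^n$ with normal crossings, and let $f:K\to\P^n$ be differentially nondegenerate. Then $\sum_i(\deg D_i)\delta_f(D_i)\leq n+1$. In particular, if all the degrees equal $d$, then
\begin{equation}
\label{edef}
\sum_{i=1}^q\delta_f(D_i)\leq\frac{n+1}{d}.
\end{equation}
\end{corollary}

For hyperplanes the non-archimedean defect bound is $n$ rather than $n+1$, so one might expect to improve \eqref{edef} in the same way. Theorem~\ref{tsharp} shows that in characteristic zero \eqref{edef} is in fact sharp for all $n\geq 2$ and $d\geq 3$.

In positive characteristic, Corollary~\ref{cdef} is false for maps that are only algebraically nondegenerate, that is, have Zariski dense image (Example~\ref{echar}). In the other direction, there is a case in which algebraic nondegeneracy is enough and the error term improves. It includes all surfaces defined over $\overline{\mathbb{Q}}$, for instance the plane with any nonsingular curve over $\overline{\mathbb{Q}}$.

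\begin{theorem}
\label{tsurf}
Suppose that $K$ has residue characteristic zero. Let $X$ be a nonsingular projective surface and $D$ a simple normal crossings divisor, both defined over a subfield of $K$ on which the absolute value is trivial. Then for every algebraically nondegenerate $f:K\to X$ and all $r\geq 1$,
\begin{equation*}
T_f(r,K_X+D)\leq N_f^{(1)}(r,D)-\log r+O(1).
\end{equation*}
\end{theorem}

We turn to the comparison with the classical theory. Over $\mathbb{C}$, Griffiths' defect relation is due to Cartan \cite{Ca} for hyperplanes, and its equidimensional version to Carlson and Griffiths \cite{CG}. For curves and hypersurfaces of any degree, Ru \cite{Ru2} proved $\sum\delta_f(D_i)\leq n+1$, and Hu and Yang \cite{HY} obtained a weak form of Griffiths' conjecture under special conditions on the jets. Truncation at level one is known for curves in abelian and semi-abelian varieties \cite{Ya,NWY}. It is also known, with a constant other than the conjectured one, for general hypersurfaces of high degree \cite{HVX,BD}. Our construction of $P$ is algebraic, and so it applies over $\mathbb{C}$ too.

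\begin{theorem}
\label{tC}
Theorem~{\rm\ref{tmain}} holds for holomorphic maps $f:\mathbb{C}\to X$, with error term $O(1+\log r+\log^+T_f(r,A))$ and for $r$ outside a set of finite Lebesgue measure.
\end{theorem}

It also gives Vojta's inequality over function fields, outside the solutions of a differential equation (Theorem~\ref{tff}).

The closest earlier result is Demailly's theorem \cite{De} that entire curves in a variety of general type satisfy an algebraic differential equation. This corresponds to the case $D=0$. From it we take the idea that the canonical class emerges from jets of high order through a law of large numbers. The first step of our proof is a version of that theorem, and it uses flags and truncated Euler characteristics as in Cadorel's algebraic proof \cite{Cad}. Auxiliary sections vanishing along the jets of a divisor appear in \cite{Ya,NWY}. The new ingredient is a count showing that almost all of Demailly's jet differentials vanish, to essentially the optimal order, along the jets of $D$ and along arcs with every possible order of contact with $D$.

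Apart from Theorem~\ref{tsurf}, we prove nothing about the solutions of $P(f)=0$. The conjecture for algebraically nondegenerate maps is therefore not settled here. It comes down to the following.

\begin{question}
In characteristic zero, does \eqref{emain} hold for the algebraically nondegenerate solutions of $P(f)=0$?
\end{question}

\section{Notation and definitions}
\label{snot}

For an entire function $g=\sum c_jz^j$ put $|g|_r=\max|c_j|r^j$. This extends to an absolute value on the field $\M$ of meromorphic functions. The Hasse derivatives are defined by $g(z+u)=\sum_j\partial_jg(z)u^j$, and they satisfy the logarithmic derivative lemma
\begin{equation}
\label{eldl}
|\partial_jg|_r\leq r^{-j}|g|_r.
\end{equation}
We refer to \cite{Ch} for the basic theory. For a divisor $E=\sum n_z[z]$ on $K$ and $r\geq1$, let
\begin{equation*}
N(r,E)=\sum_{|z|\leq r}n_z\log\frac{r}{\max\{1,|z|\}}.
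\end{equation*}
If $f(K)\not\subset D$, we put $N_f(r,D)=N(r,f^*D)$ and $N_f^{(1)}(r,D)=N(r,(f^*D)_{\rm red})$.

If $f=(f_0:\cdots:f_N)$ with the $f_i$ entire and without common zeros, then $T_f(r)=\log\max_i|f_i|_r$. For a hypersurface $D=\{Q=0\}$ of degree $d$, we put $m_f(r,D)=dT_f(r)-\log|Q(f_0,\ldots,f_N)|_r$. A line bundle $L$ on a projective variety $X$ is a difference of very ample bundles. This defines $T_f(r,L)$ up to $O(1)$, and it defines a metric on $L$. For a nonzero meromorphic section $\sigma$ of $f^*L$, Jensen's formula gives the First Main Theorem
\begin{equation}
\label{efmt}
N(r,\dv\sigma)=T_f(r,L)+\log\|\sigma\|_r+O(1).
\end{equation}

Now let $X$ be a nonsingular projective variety of dimension $n\geq1$ over any algebraically closed field. Let $D=D_1+\cdots+D_q$ be a simple normal crossings divisor with irreducible components $D_i$. A \emph{chart} is an affine open set $U$ with \'etale coordinates $x_1,\ldots,x_n$ such that each $D_i$ meeting $U$ is defined by one of the coordinates. A \emph{stratum} is an irreducible component of some $D_I=\bigcap_{i\in I}D_i$, where $D_\emptyset=X$.

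Let $\E=\bigoplus_{m\geq0}\E_m$ be the Hasse--Schmidt algebra of $X$, the sheaf of functions on its space of arcs \cite{Vo2}. It carries operators $\partial_c:\E_m\to\E_{m+c}$, linear over the ground field, with
\begin{equation*}
\partial_c(PQ)=\sum_{j=0}^c\partial_jP\,\partial_{c-j}Q,\qquad \partial_c\partial_j=\binom{c+j}{c}\partial_{c+j}.
\end{equation*}
On a chart, $\E$ is the polynomial ring over $\O_U$ in the variables $x_{i,j}=\partial_jx_i$, $j\geq1$. For a monomial $\alpha=\prod x_{i,j}^{\alpha_{ij}}$ we put
\begin{equation*}
w(\alpha)=\sum_{i,j}j\alpha_{ij},\qquad a_i(\alpha)=\sum_j\alpha_{ij}.
\end{equation*}
The monomials of weight $w(\alpha)=m$ form a frame of $\E_m$. Filter $\E$ by the powers of the ideal $\bigoplus_{m>0}\E_m$. The associated graded algebra is canonically $\Sym(\bigoplus_{j\geq1}\Omega_X)$, with $x_{i,j}$ corresponding to $dx_i$ in the $j$th summand.

A \emph{jet differential} is a global section $P$ of $\E_m\otimes L$, for some $m$ and some line bundle $L$. Substituting $\partial_j(x_i\circ f)$ for $x_{i,j}$ gives a section $P(f)$ of $f^*L$. The same applies to a formal arc $\gamma$, and in a local frame of $L$ the Taylor coefficients of $P(\gamma)$ are the values of the functions $\partial_cP$ at $\gamma$. A map $f$ is differentially nondegenerate if $P(f)\not\equiv0$ for every nonzero jet differential $P$.

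Finally, $\I_i\subset\E$ is the ideal generated by the $\partial_js$, $j\geq0$, where $s$ is a local equation of $D_i$. Its powers are stable under the $\partial_c$. On a chart in which $D_i$ is defined by $x_i$,
\begin{equation}
\label{eideal}
\I_i^\nu=\bigoplus_\alpha x_i^{\max\{\nu-a_i(\alpha),0\}}\O_U\,\alpha.
\end{equation}

\section{An auxiliary jet differential}

In this section the ground field is any algebraically closed field. We prove the following.

\begin{theorem}
\label{taux}
Let $X$ and $D$ be as above, let $A$ be ample, and let $0<\epsilon\leq1$. There are integers $m\geq0$, $\nu\geq1$ and $0\leq\tau\leq\epsilon\nu$, and a nonzero $P\in H^0(X,\E_m\otimes\O(\tau A-\nu K_X))$, such that
\begin{enumerate}
\item[(a)] $P$ lies in $\I_i^\nu$ for $i=1,\ldots,q$;
\item[(b)] $\ord P(\gamma)\geq\nu(\ord\gamma^*D-1)$ for every formal arc $\gamma$ not contained in $D$.
\end{enumerate}
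\end{theorem}

We need three lemmas. The first is standard.

\begin{lemma}
\label{lcoh}
Let $M_1,\ldots,M_s$ be line bundles on a projective scheme $Y$ of dimension $d$. For $b\in\mathbb{Z}^s$ write $M^b=\bigotimes M_k^{b_k}$ and $|b|=\sum|b_k|$. There is a constant $C$ such that $h^i(M^b)\leq C(1+|b|)^d$ and, if $d\geq1$,
\begin{equation*}
|h^i(M^b)-h^i(M^{b'})|\leq C|b-b'|(1+|b|+|b'|)^{d-1}
\end{equation*}
for all $i$, $b$ and $b'$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being clear. Writing each $M_k$ as a difference of very ample bundles, we may assume that $M_k=\O(H_k)$ with $H_k$ an effective Cartier divisor. Apply the induction hypothesis to the last term of
\begin{equation*}
0\to M^b(-H_k)\to M^b\to M^b|_{H_k}\to0.
\end{equation*}
It shows that changing $b_k$ by one changes $h^i(M^b)$ by $O((1+|b|)^{d-1})$. Both estimates follow.
\end{proof}

Let $Y$ be a stratum, and renumber so that it is a component of $D_1\cap\cdots\cap D_l$. Near $Y$ we use only charts in which $x_i$ defines $D_i$ for $i\leq l$. Suppose that $\G_2\subset\G_1\subset\E_m|_Y$ are subsheaves spanned in every such chart by fixed sets $\Sigma_2\subset\Sigma_1$ of monomials of weight $m$. Suppose also that whether such a monomial lies in $\Sigma_1$ or $\Sigma_2$ depends only on its exponents $\alpha_{ij}$ with $i\leq l$. We then call $\G=\G_1/\G_2$ a \emph{monomial sheaf} with basis $\Sigma=\Sigma_1\setminus\Sigma_2$.

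\begin{lemma}
\label{lflag}
There are a birational morphism $\pi:Y'\to Y$ of projective varieties and line bundles $L_1,\ldots,L_n$ on $Y'$, with $\bigotimes L_i=\pi^*\O_Y(K_X)$, having the following property. For every $m$ and every monomial sheaf $\G$ with basis $\Sigma$, the bundle $\pi^*\G$ has a filtration whose quotients are the line bundles $\bigotimes_iL_i^{a_i(\alpha)}$, $\alpha\in\Sigma$.
\end{lemma}

\begin{proof}
Let $Y'$ be the closure of a rational section of the bundle of complete flags of $\Omega_Y$. Let $L_{l+1},\ldots,L_n$ be the quotients of the tautological flag of $\pi^*\Omega_Y$, and let $L_i=\pi^*\O_Y(-D_i)$ for $i\leq l$.

Filter $\E|_Y$ as in Section~\ref{snot}. Refine this filtration by counting factors from the conormal bundle $\bigoplus_{i\leq l}\O_Y(-D_i)\subset\Omega_X|_Y$. The graded algebra is
\begin{equation*}
\Sym\bigoplus_{j\geq1}\bigl(\O_Y(-D_1)\oplus\cdots\oplus\O_Y(-D_l)\oplus\Omega_Y\bigr).
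\end{equation*}
In a chart both filtrations are spanned by monomials, so the graded sheaf of $\G$ is the part of this algebra spanned by $\Sigma$. By the hypothesis on $\Sigma$, it is a direct sum of bundles of the form $\O_Y(-\sum_{i\leq l}a_iD_i)\otimes\bigotimes_j\Sym^{k_j}\Omega_Y$. On $Y'$, the flag filters these bundles as required.
\end{proof}

Rather than fix the weight $m$, we average over all weights. Let $B$ be a large integer, and put
\begin{equation*}
Z=\sum_\alpha e^{-w(\alpha)/B}=\prod_{j\geq1}(1-e^{-j/B})^{-n},\qquad \nu=\bigl\lfloor B(\log B-\sqrt{\log B})\bigr\rfloor.
\end{equation*}
Give the monomial $\alpha$ the probability $Z^{-1}e^{-w(\alpha)/B}$, and let $\Delta(\alpha)=\sum_i|a_i(\alpha)-\nu|$. We write $\mathbf{P}$ and $\mathbf{E}$ for probability and expectation. The next lemma is a form of the Erd\H{o}s--Lehner law for the number of parts of a partition \cite{EL}, in the model used by Fristedt \cite{Fr}.

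\begin{lemma}
\label{lprob}
As $B\to\infty$, we have $\mathbf{P}(a_i<\nu+B)\to0$, and $\mathbf{E}(\Delta^k)=o(\nu^k)$ for each fixed $k\geq1$.
\end{lemma}

\begin{proof}
Monomials in $x_{i,1},x_{i,2},\ldots$ correspond to partitions, and $a_i$ is the number of parts. Partitions with at most $s$ parts have generating function $\prod_{j\leq s}(1-y^j)^{-1}$. Hence $\mathbf{P}(a_i\leq s)=\prod_{j>s}(1-e^{-j/B})$. The sum $\sum_{j>s}e^{-j/B}$ lies between $\frac12Be^{-s/B}$ and $Be^{-s/B}$, so
\begin{equation*}
\mathbf{P}(a_i>s)\leq Be^{-s/B},\qquad\mathbf{P}(a_i\leq s)\leq\exp\bigl(-\tfrac12Be^{-s/B}\bigr).
\end{equation*}
Taking $s=\nu+B$ proves the first assertion. The two bounds also show that each moment of $|a_i/B-\log B|$ is bounded independently of $B$. Since $\nu\sim B\log B$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{taux}}]
Let $\tau=\lfloor\epsilon\nu\rfloor$, $L=\O(\tau A-\nu K_X)$ and $V_m=H^0(X,\E_m\otimes L)$. Below, $C$ denotes constants depending only on $X$, $D$ and $A$, and $o(\cdot)$ refers to $B\to\infty$. Let $\G$ be a monomial sheaf with basis $\Sigma$ on a stratum $Y$. Let $L'$ be $L$, or $L(-cD_i)$ with $0\leq c\leq2\nu$. Then Lemmas~\ref{lcoh} and~\ref{lflag} give
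\begin{equation}
\label{eupper}
h^0(Y,\G\otimes L')\leq C\sum_{\alpha\in\Sigma}(\nu+\Delta(\alpha))^{\dim Y}.
\end{equation}

We first bound the $V_m$ from below. Apply Lemma~\ref{lflag} with $Y=X$ and $\G=\E_m$. The bundle $\pi^*(\E_m\otimes L)$ is filtered by the line bundles
\begin{equation*}
M_\alpha=\pi^*\O(\tau A)\otimes\bigotimes_iL_i^{a_i(\alpha)-\nu},\qquad w(\alpha)=m.
\end{equation*}
Its space of sections is $V_m$, because $X$ is normal. By the long exact cohomology sequence, $\chi_1=h^0-h^1$ is superadditive in short exact sequences. Therefore $\dim V_m\geq\sum_{w(\alpha)=m}\chi_1(M_\alpha)$. As $R^1\pi_*\O$ is supported in dimension less than $n$, the Leray spectral sequence gives $\chi_1(\pi^*\O(\tau A))=(A^n)\tau^n/n!+O(\tau^{n-1})$. By Lemma~\ref{lcoh},
\begin{equation*}
\chi_1(M_\alpha)\geq\chi_1(\pi^*\O(\tau A))-C\Delta(\alpha)(\nu+\Delta(\alpha))^{n-1}.
\end{equation*}
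Taking expectations and using Lemma~\ref{lprob}, we find that
\begin{equation}
\label{e1}
\sum_me^{-m/B}\dim V_m\geq\left(\frac{\epsilon^n(A^n)}{n!}-o(1)\right)Z\nu^n.
\end{equation}

Next we impose a slightly stronger form of (a). Let $V_m'\subset V_m$ consist of the sections lying in $\I_i^{\nu+B}$ for every $i$. Filter $(\E/\I_1^{\nu+B})_m$ by the powers of the ideal $\O(-D_1)$. By \eqref{eideal}, the quotients are $\G^c\otimes\O(-cD_1)$ for $0\leq c<\nu+B$. Here $\G^c$ is a monomial sheaf on $D_1$ whose basis consists of the monomials of weight $m$ with $a_1<\nu+B-c$. The other $D_i$ are treated in the same way. By \eqref{eupper},
\begin{equation}
\label{e2}
\sum_me^{-m/B}\dim(V_m/V_m')\leq C\nu Z\,\mathbf{E}\bigl(\mathbf{1}_{a_1<\nu+B}(\nu+\Delta)^{n-1}\bigr)=o(Z\nu^n),
\end{equation}
where the last step uses the Cauchy--Schwarz inequality and Lemma~\ref{lprob}.

We now impose (b). Let $\bj=(j_1,\ldots,j_q)$ be a nonzero vector of nonnegative integers. Put $|\bj|=\sum j_i$, $I=\{i:j_i>0\}$ and $l=|I|$, and assume that $D_I\neq\emptyset$. Let $\J\subset\E$ be the ideal generated by the $\partial_ks_i$, $0\leq k<j_i$, where $s_i$ is a local equation of $D_i$. By the Leibniz rule, $\J$ does not depend on the choice of the $s_i$. It vanishes at every arc $\gamma$ with $\ord\gamma^*D_i=j_i$ for all $i$. So (b) holds for these arcs provided that
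\begin{equation}
\label{econd}
\partial_cP\in\J\qquad\text{for }0\leq c<\nu(|\bj|-1)
\end{equation}
in local frames of $L$.

We impose these conditions on $P\in V_m'$ in order of increasing $c$. Once the earlier ones hold, the Leibniz rule shows that the local classes of $\partial_cP$ modulo $\J$ glue to a global section of $(\E/\J)_{m+c}\otimes L$. Moreover, $\partial_cP$ still lies in each $\I_i^{\nu+B}$. Thus the $c$th condition is the vanishing of a linear map with values in $H^0(D_I,\G_{m+c}\otimes L)$, where $\G$ is the image of $\bigcap_{i\in I}\I_i^{\nu+B}$ in $\E/\J$.

Renumber so that $I=\{1,\ldots,l\}$. By \eqref{eideal}, each graded piece of $\G$ is a monomial sheaf on each component of $D_I$. Their bases together form the set $\Sigma_\bj$ of monomials $\alpha$ such that, for $i\leq l$,
\begin{equation*}
a_i(\alpha)\geq\nu+B\qquad\text{and}\qquad\alpha_{ik}=0\text{ for }k<j_i.
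\end{equation*}
Consider the substitution $x_{i,k}\mapsto x_{i,k-j_i+1}$, $i\leq l$. It is injective on $\Sigma_\bj$, it preserves every $a_i$, and it lowers the weight by at least $(\nu+B)(|\bj|-l)$. Hence, by \eqref{eupper} and Lemma~\ref{lprob},
\begin{equation*}
\sum_me^{-m/B}h^0(D_I,\G_m\otimes L)\leq Ce^{-(\nu+B)(|\bj|-l)/B}Z\nu^{n-l}.
\end{equation*}
Let $\kappa_{m,\bj}$ be the codimension in $V_m'$ of the subspace defined by \eqref{econd}. Since $\sum_{0\leq c<s}e^{c/B}\leq Be^{s/B}$, we obtain
\begin{align*}
\sum_me^{-m/B}\kappa_{m,\bj}&\leq CBe^{\nu(|\bj|-1)/B}e^{-(\nu+B)(|\bj|-l)/B}Z\nu^{n-l}\\
&=CZ\nu^n\cdot\frac{B}{\nu}\left(\frac{e^{\nu/B}}{\nu}\right)^{l-1}e^{-(|\bj|-l)}.
\end{align*}
For large $B$ we have $e^{\nu/B}\leq B\leq\nu$. Also $B/\nu\to0$, and the sum of $e^{-(|\bj|-l)}$ over all $\bj$ converges. Therefore
\begin{equation}
\label{e3}
\sum_me^{-m/B}\sum_\bj\kappa_{m,\bj}=o(Z\nu^n).
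\end{equation}

By \eqref{e1}, \eqref{e2} and \eqref{e3}, for large $B$ there is an $m$ with $\dim V_m'>\sum_\bj\kappa_{m,\bj}$. Then some nonzero $P\in V_m'$ satisfies \eqref{econd} for every $\bj$.
\end{proof}

\begin{remark}
Campana, Darondeau and Rousseau \cite{CDR} showed that orbifold jet differentials need not exist when the multiplicities are small. This does not conflict with (b). Their sheaves are generated by monomials that are separately regular on the relevant arcs, whereas (b) allows cancellation. For example, in characteristic zero $(2ss''-s'^2)^3/s^4$ is regular whenever $\ord s\geq2$, but $s'^6/s^4$ need not be.
\end{remark}

\section{A Second Main Theorem}

\begin{proof}[Proof of Theorems~{\rm\ref{tmain}} and~{\rm\ref{tC}}]
We may assume that $\epsilon\leq1$. Take $P$ from Theorem~\ref{taux} and suppose that $P(f)\not\equiv0$. By (a), the image of $f$ is not contained in $D$. Let $s_D$ be the canonical section of $\O(D)$. Then
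\begin{equation*}
\sigma=P(f)/(f^*s_D)^\nu
\end{equation*}
is a nonzero meromorphic section of $f^*\O(\tau A-\nu(K_X+D))$. By (b), we have $\dv\sigma\geq-\nu(f^*D)_{\rm red}$. So \eqref{efmt} gives
\begin{equation}
\label{ejensen}
\nu T_f(r,K_X+D)\leq\nu N_f^{(1)}(r,D)+\tau T_f(r,A)+\log\|\sigma\|_r+O(1).
\end{equation}

Cover $X$ by finitely many charts on which the line bundles involved are trivial. Consider one in which $D$ is defined by $x_1\cdots x_l$. By (a) and \eqref{eideal}, $P/(x_1\cdots x_l)^\nu$ is a polynomial with regular coefficients in
\begin{equation*}
x_{i,j}/x_i\quad(i\leq l)\qquad\text{and}\qquad x_{i,j}\quad(i>l).
\end{equation*}
We use the standard boundedness property of projective varieties \cite[Chapter~2]{BG}. For each $r$, the point $f\in X(\M)$ lies in one of the charts in such a way that these coefficients, the coordinates $x_i$ and the norm of the frame are bounded for $|\ |_r$ by a constant independent of $r$. By \eqref{eldl}, $\log\|\sigma\|_r\leq O(1)$ for $r\geq1$. Dividing \eqref{ejensen} by $\nu$ proves Theorem~\ref{tmain}.

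Over $\mathbb{C}$, inequality \eqref{ejensen} holds with $\log\|\sigma\|_r$ replaced by the mean of $\log\|\sigma(z)\|$ over $|z|=r$. The same local expression and the compactness of $X$ give
\begin{equation*}
\log\|\sigma(z)\|\leq C\sum_g\sum_{j=1}^m\log^+\left|\frac{g^{(j)}(z)}{g(z)}\right|+C,
\end{equation*}
where $g$ runs over the finitely many nonzero meromorphic functions $x_i\circ f$. Nevanlinna's lemma on the logarithmic derivative now proves Theorem~\ref{tC}.
\end{proof}

On $\P^n$, inequality \eqref{emain} and the First Main Theorem give $\sum m_f(r,D_i)\leq(n+1+\epsilon)T_f(r)+O(1)$. This proves Corollary~\ref{cdef}. The same jet differential gives the following statement over function fields.

\begin{theorem}
\label{tff}
Let $X$, $D$, $A$ and $\epsilon$ be as in Theorem~{\rm\ref{taux}}, and let $\rho:X\to S$ be a generically smooth morphism onto a nonsingular projective curve. There are a constant $C$ and a nontrivial algebraic differential equation for sections of $\rho$ such that every section $f$ which is not a solution satisfies
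\begin{equation*}
\deg f^*(K_X+D)\leq\#f^{-1}(D)+\epsilon\deg f^*A+C.
\end{equation*}
\end{theorem}

\begin{proof}
Take $P$ from Theorem~\ref{taux}. Choose an arc $\gamma$ at which $P$ does not vanish and for which $\rho\circ\gamma$ is unramified. Choose a rational function $z$ on $S$ with $z(\rho(\gamma(u)))\equiv u\pmod{u^{m+2}}$. Define $P(f)$ using Hasse derivatives with respect to $z$. By the choice of $\gamma$ and $z$, some formal section fails to satisfy $P(f)=0$, so this equation is nontrivial.

Suppose that $P(f)\neq0$, and form $\sigma$ as above. At points where $z$ is finite and unramified, (b) shows that $\sigma$ has poles only on $f^{-1}(D)$, of order at most $\nu$. At each of the finitely many other points, $\partial_1,\ldots,\partial_m$ are fixed linear combinations of the Hasse derivatives in a local parameter. They therefore lower orders by a bounded amount, and the local expression above bounds the pole of $\sigma$ independently of $f$. Taking the degree of $\dv\sigma$ gives the result.
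\end{proof}

Theorem~\ref{tsurf} has a separate proof. It is the Jacobian argument of the equidimensional theory \cite{CG}, with a derivation of $K$ in the role of the second variable.

\begin{proof}[Proof of Theorem~{\rm\ref{tsurf}}]
Enlarge the field of definition to a subfield $k$ of the valuation ring that maps isomorphically onto the residue field. Let $\Gamma$ be the value group. By Kaplansky's theorem \cite{Ka}, $K$ embeds over $k$, as a valued field, in the field of Hahn series $k((t^\Gamma))$. That field is complete and algebraically closed, and we may replace $K$ by it. Since $f$ is algebraically nondegenerate, we may regard $k(X)$ as a subfield of $\M$.

For a homomorphism $\chi:\Gamma\to\mathbb{Q}$, put $\theta(\sum c_\gamma t^\gamma)=\sum\chi(\gamma)c_\gamma t^\gamma$. This is a $k$-derivation of $K$. Acting on coefficients, it extends to a derivation of $\M$ that preserves entire functions and satisfies $|\theta g|_r\leq|g|_r$. Put $\{g,h\}=g'\theta h-h'\theta g$.

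We first choose $\chi$ so that this bracket is not identically zero on $k(X)$. Take a nonconstant $x\in k(X)$. The image of the Berkovich affine line under $x\circ f$ is connected and omits at most one classical point, so it contains the Gauss point \cite{Be}. A preimage has transcendental residue field, and so it is the Gauss point of a disk with radius in $|K^*|$. An affine change of $z$ does not affect the assertion. So we may assume that $|x|_1=1$ and that the reduction $\bar x\in k(z)$ is nonconstant. Expansion in $t$ now embeds $(\M,|\ |_1)$ in $k(z)((t^\Gamma))$. Since $k(X)$ has transcendence degree two, it does not embed in the residue field $k(z)$. Hence some $y\in k(X)$ has leading term $y_\gamma(z)t^\gamma$ with $\gamma>0$. Choose $\chi$ with $\chi(\gamma)=1$. As $|\theta x|_1<1$, the leading term of $\{x,y\}$ is $\bar x'y_\gamma t^\gamma\neq0$.

By the chain rule, the brackets $\{x_1,x_2\}$, taken in charts over $k$, define a nonzero analytic section $J$ of $f^*\O(-K_X)$. Put $\sigma=J/f^*s_D$. Locally, $\sigma$ is $\{x_1,x_2\}$ divided by $1$, $x_1$, $x_2$ or $x_1x_2$. The boundedness argument used above gives $\log\|\sigma\|_r\leq-\log r+O(1)$.

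At a point $z_0\in K$, replacing $\theta$ by $\theta_0=\theta+\theta(z_0)\,d/dz$ does not change the bracket. Since $\theta_0(z-z_0)=0$, the function $\theta_0g/g$ is regular at $z_0$ for every nonzero $g\in\M$. So $\sigma$ has at most simple poles, all lying on $f^{-1}(D)$. The theorem now follows from \eqref{efmt}.
\end{proof}

Next we show that \eqref{edef} is sharp. The example comes from the exchange relation $u_{i-1}u_{i+1}=u_i^3+1$ of a rank two cluster algebra \cite{FZ}. The same geometry of the nodal cubic underlies Orevkov's cuspidal curves \cite{Or}.

\begin{theorem}
\label{tsharp}
Suppose that $K$ has characteristic zero, and let $n\geq2$ and $d\geq3$. There are nonsingular hypersurfaces $D_1,\ldots,D_n\subset\P^n$ of degree $d$, with normal crossings, such that for every $\epsilon>0$ some differentially nondegenerate $f:K\to\P^n$ satisfies
\begin{equation*}
\sum_{i=1}^n\delta_f(D_i)>\frac{n+1}{d}-\epsilon.
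\end{equation*}
\end{theorem}

\begin{proof}
The form $R=x_0^2x_2-x_0x_1^2-x_1x_2^2$ defines a nonsingular plane cubic. Let $D_i=\{Q_i=0\}$, where the $Q_i$ are general forms of degree $d$ subject to
\begin{gather*}
Q_1\in(R,x_2^4,x_3^3,\ldots,x_n^3),\qquad Q_2\in(x_1,\ldots,x_n),\\
Q_i\in(x_i)+(x_1,\ldots,x_n)^3\quad(i\geq3).
\end{gather*}
If $d=3$, the first linear system contains the nonsingular cubic $R+\sum_{i\geq3}x_i^3$. If $d\geq4$, its base locus consists of $O=(1:0:\cdots:0)$ and $(0:1:0:\cdots:0)$, at which $x_0^{d-3}R$ and $x_1^{d-3}R$, respectively, are nonsingular. The other systems have $O$ as their only base point, and the tangent hyperplanes of the $D_i$ at $O$ are independent. By Bertini's theorem, the $D_i$ are nonsingular and have normal crossings.

Define $b_0=b_1=1$ and $b_{i+1}=3b_i-b_{i-1}$. Fix $N\geq2$ and indeterminates $t,c_2,\ldots,c_n$. Put $u_{N+1}=c_2t^{-b_{N+1}}$, $u_N=t^{-b_N}$ and
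\begin{equation*}
u_{i-1}=\frac{u_i^3+1}{u_{i+1}},\qquad w_i=\frac{u_i^3+u_{i+1}^3+1}{u_iu_{i+1}}.
\end{equation*}
The identities
\begin{equation*}
u_{i-1}=u_iw_i-u_{i+1}^2,\qquad w_{i-1}=u_iw_i^2-u_{i+1}^2w_i-u_i^2u_{i+1}
\end{equation*}
show that all of these lie in $K[c_2^{\pm1},t^{\pm1}]$. By descending induction, $u_i$ has a pole of order $b_i$ at $t=0$. So $F_0=tw_0$, $F_1=tu_0$ and $F_2=tu_1$ are polynomials in $t$, and
\begin{equation}
\label{ecubic}
F_0F_1F_2-F_1^3-F_2^3=t^3.
\end{equation}

Let $v$ be the order of vanishing at $t=\infty$, and let $d_i=-v(u_i)$. Then $d_{N-1}=b_{N+1}$, $d_{N-2}=3b_{N+1}+b_N$, and $d_{i-1}=3d_i-d_{i+1}$ for $1\leq i\leq N-2$. It follows that $d_0>2d_1>0$. Put $k=d_0-d_1$ and $\ell=2d_0-d_1+1$. Then $\deg_tF_0=\ell$ and $2k<\ell\leq3k$. The functions $y_1=F_1/F_0$, $y_2=F_2/F_0$ and $y_i=c_i/F_0$ $(i\geq3)$ satisfy
\begin{equation*}
v(y_1)=k,\qquad v(y_2)=2k,\qquad v(y_i)=\ell\quad(i\geq3).
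\end{equation*}
By \eqref{ecubic}, $v(y_1y_2-y_1^3-y_2^3)=3\ell-3$. The identity
\begin{equation*}
(y_1-y_2^2)R(1,y_1,y_2)=(y_1y_2-y_1^3-y_2^3)+y_1y_2^4
\end{equation*}
then gives $v(R(1,y_1,y_2))\geq3\ell-3-k$. The orders of $y_2^4$ and of $y_i^3$ $(i\geq3)$ are at least as large. Hence $Q_1(1,y)$, $Q_2(1,y)$ and $Q_i(1,y)$ $(i\geq3)$ have orders at least $3\ell-3-k$, $k$ and $\ell$, respectively, and
\begin{equation}
\label{esum}
\sum_{i=1}^nv(Q_i(1,y))\geq(n+1)\ell-3.
\end{equation}

We claim that there are differentially independent entire functions $g,h_2,\ldots,h_n$ with $\log|h_i|_r=o(\log|g|_r)$. Let $W$ be the Banach space of series $\sum p_jz^j$ with $\sup|p_j|e^{j^2}<\infty$. Its elements satisfy $\log^+|h|_r=O((\log r)^2)$. Fix an entire function $g_0$ with $\log|g_0|_r/(\log r)^2\to\infty$. Consider $s$ distinct monomials in $g_0+h_1,h_2,\ldots,h_n$ and their derivatives. The determinant of their values at $s$ distinct points is a continuous polynomial function of $(h_1,\ldots,h_n)\in W^n$. It is not identically zero, because polynomials interpolate arbitrary jets. So it is nonzero on a dense open set. There are countably many such sets of monomials, and Baire's theorem proves the claim.

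Substitute $t=g$ and $c_i=h_i$, and let $f=(F_0:F_1:F_2:c_3:\cdots:c_n)$. By \eqref{ecubic}, $w_0$ is algebraic over $K(y_1,\ldots,y_n)$. Hence so are the $u_i$, $t$ and the $c_i$. Thus $(t,c)\mapsto y$ is generically \'etale, and $f$ is differentially nondegenerate. For a nonzero rational function $\Phi(t,c)$, the growth condition gives
\begin{equation*}
\log|\Phi(g,h)|_r=(-v(\Phi)+o(1))\log|g|_r.
\end{equation*}
After multiplication by a power of $h_2$ the coordinates of $f$ are entire, so $T_f(r)\leq(\ell+o(1))\log|g|_r$. Also $m_f(r,D_i)\geq-\log|Q_i(1,y)|_r$. By \eqref{esum},
\begin{equation*}
\sum_{i=1}^n\delta_f(D_i)\geq\frac{n+1}{d}-\frac{3}{d\ell}.
\end{equation*}
Since $\ell\to\infty$ as $N\to\infty$, the theorem follows.
\end{proof}

We end by showing that algebraic nondegeneracy is not enough in positive characteristic.

\begin{example}
\label{echar}
Let $K$ have characteristic $p>0$, and let $b\geq5$ be a power of $p$. The form $Q=x_0^bx_1+x_0x_1^b+x_2^bx_3+x_2x_3^b$ defines a nonsingular surface $D\subset\P^3$. Choose entire functions $g,h$ with $\log r=o(\log|h|_r)$ and $\log|h|_r=o(\log|g|_r)$. Then $z,h,g$ are algebraically independent, so $f=(g:-z^b:zg+h:1)$ is algebraically nondegenerate. But
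\begin{equation*}
Q\circ f=(z-z^{b^2})g+h^b+h.
\end{equation*}
Hence $N_f(r,D)\sim T_f(r)$, and $(\deg D)\delta_f(D)=b>4$.
\end{example}

\end{document}
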